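\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\Pf}[1]{\langle\langle #1\rangle\rangle}
\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\Fbar}{{\overline{\F}}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\divisor}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
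\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Uniform definitions with few quantifiers]{Uniform definitions with few quantifiers in finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a polynomial $\Phi\in\Z[x,y,z]$ such that the sentence $(\exists x)(\forall y)(\forall z)\,\Phi\ne0$ holds in all number fields and all function fields of characteristic~$0$, and in no field of positive characteristic. Neither the number of quantifiers nor the number of alternations can be lowered. We also define algebraic dependence over the prime field, in all function fields of all positive characteristics at once, by an $\forall\exists$ formula with one universal quantifier; this too is optimal. For the class of all finitely generated fields we define algebraic dependence with three blocks of quantifiers.
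\end{abstract}

\maketitle

\section{Introduction}

\subsection{Theorems on quantifier complexity}

Once a property is known to be first-order, one wants to know the shape of the simplest formula expressing it, because the shape governs how the property passes from one field to another. Existential formulas pass to extensions, and $\forall\exists$ formulas pass to directed unions. An $\forall\exists$ sentence also has a direct geometric meaning: it says that a certain morphism of schemes is surjective on rational points.

Poonen~\cite[Theorems 1.1--1.4]{Poonen} found a sentence separating the finitely generated fields of characteristic~$0$ from the fields of positive characteristic. He also found formulas defining the field of constants and algebraic dependence uniformly in finitely generated fields, and the prime field uniformly in the infinite ones. He showed that none of these can be existential. His constructions nest several definitions inside one another, and give no small bound on the number of alternations.

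We determine the optimal shape of the sentence, and the optimal shape of the formulas in positive characteristic. In both cases we also enlarge the class of fields.

Formulas are in the language of rings and have no parameters. In the terms $\exists\forall$, $\forall\exists$, $\exists\forall\exists$ and $\forall\exists\forall$, each symbol stands for a block of quantifiers, possibly empty. A \defi{function field} is a field that is finitely generated and not algebraic over some subfield. The subfield is arbitrary, so $\C(t)$ and $\Fbar_p(t)$ are function fields. So is every infinite finitely generated field other than a number field.

\begin{theorem}
\label{T:char}
There is a polynomial $\Phi\in\Z[x,y,z]$ such that the sentence
\[
(\exists x)(\forall y)(\forall z)\quad \Phi(x,y,z)\ne0
\]
holds in every number field and every function field of characteristic~$0$, and fails in every field of positive characteristic.
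\end{theorem}

The polynomial is written down in~\eqref{E:Phi}.

\begin{theorem}
\label{T:dep p}
For each $n\ge1$ there is an existential formula $\theta_n(t_1,\ldots,t_n,a)$ with the following property. Let $p$ be any prime, and let $K$ be a finite field or a function field of characteristic~$p$. Then $t_1,\ldots,t_n\in K$ are algebraically dependent over $\F_p$ if and only if $(\forall a)\,\theta_n(t_1,\ldots,t_n,a)$ holds in $K$.
\end{theorem}

\begin{theorem}
\label{T:prime}
There is an existential formula $\theta(t,a)$ such that $(\forall a)\,\theta(t,a)$ defines the prime field in every function field of positive characteristic.
\end{theorem}

\begin{theorem}
\label{T:dep}
For each $n\ge1$, algebraic dependence of $n$ elements over the prime field is defined in all finitely generated fields by a single $\exists\forall\exists$ formula, and also by a single $\forall\exists\forall$ formula.
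\end{theorem}

For $n=1$, Theorems \ref{T:dep p} and~\ref{T:dep} define the \defi{field of constants}, by which we mean the set of elements algebraic over the prime field.

The next theorem shows that the first three theorems are sharp, even if one considers only finitely generated fields.

\begin{theorem}\hfill
\label{T:sharp}
\begin{enumerate}
\item Let $\sigma$ be a sentence that holds in all finitely generated fields of characteristic~$0$ and in no finitely generated field of positive characteristic. Then $\sigma$ is not $\forall\exists$, and it is not $\exists\forall$ with only one universal quantifier. In particular, if $\sigma$ is prenex, it has at least three quantifiers.
\item Fix $n\ge1$ and a characteristic $p\ge0$. No $\exists\forall$ formula defines algebraic dependence of $n$ elements in all infinite finitely generated fields of characteristic~$p$.
\item No existential or universal formula defines the prime field in all infinite finitely generated fields of positive characteristic.
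\end{enumerate}
\end{theorem}

\subsection{A question in characteristic $0$}

Theorems \ref{T:dep} and~\ref{T:sharp}(2) leave one prefix undecided, and we have not been able to decide it.

\begin{question}
Is algebraic dependence defined by an $\forall\exists$ formula in all finitely generated fields of characteristic~$0$?
\end{question}

We also do not address the complexity of defining $\Q$ in these fields.

\subsection{Structure of this paper}

Section~\ref{S:previous} reviews related results and the sources of our tools. Section~\ref{S:descent} uses $2$-descent on the twists of one elliptic curve to detect the characteristic. Section~\ref{S:charp}, the longest, expresses linear equations in $K[X]$ by existential formulas over $K$ in positive characteristic. Section~\ref{S:char0} treats algebraic dependence in characteristic~$0$. These three sections are independent of one another. Section~\ref{S:proofs} deduces Theorems \ref{T:char}--\ref{T:dep}, and Section~\ref{S:negative} proves Theorem~\ref{T:sharp}.

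\section{Previous work}
\label{S:previous}

Poonen's theorems extend those of Rumely~\cite{Rumely} for global fields, and rely on Pop's use of Pfister forms~\cite{Pop}. Poonen and Pop~\cite{PoonenPop} obtained analogues for function fields over large fields. Dittmann and Pop~\cite{DittmannPop} proved that each finitely generated field is characterized among such fields by one sentence, assuming resolution of singularities when the characteristic is~$2$ and the dimension exceeds~$3$. They leave aside the complexity of their formulas.

In positive characteristic, the use of Frobenius powers and Artin--Schreier equations in existential definitions over function fields goes back to Pheidas~\cite{Pheidas}; see~\cite{ES} for later developments. Pasten, Pheidas and Vidaux~\cite{PPV} and Pasten~\cite{Pasten} defined Frobenius orbits uniformly in $p$ by equations of B\"uchi type, for bounded genus. Section~\ref{S:frobenius} adapts their method, with an auxiliary element of large degree in place of the bound on the genus.

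Recently Pasten and Vidaux~\cite{PV} proved that listable sets are Diophantine over global function fields with constant field $\F_q$, where $q\equiv3\pmod4$. For each $p$, Fehm~\cite{Fehm}, relying on a companion paper, gave an existential formula defining $\F_q[u]$ in $\F_q(t)$ for all powers $q$ of $p$. These formulas are attached to a single characteristic and to fields of transcendence degree~$1$, and we do not use them. Two elementary devices in Section~\ref{S:charp} also occur in~\cite{Fehm}: counting unramified points in fibers, and controlling the height of $x$ through an element like $a+x^p$.

Section~\ref{S:char0} follows the strategy of \cite[Sections 3 and 5]{Poonen}, which combines elliptic curves with Pfister forms. The new point there is an $\forall\exists$ test on the parameter, which removes the need for Rumely's definitions. We use the following two facts, in which $\Pf{b_1,\ldots,b_n}$ is the quadratic form $\langle1,b_1\rangle\otimes\cdots\otimes\langle1,b_n\rangle$.

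\begin{theorem}[{\cite[Fact~1.3]{Pop}, \cite[Proposition~A.3]{Poonen}}]
\label{T:isotropic}
Let $L$ be a finitely generated extension of $\Q(\sqrt{-1})$ of transcendence degree $r$. If $n\ge r+3$ and $b_1,\ldots,b_n\in L$, then $\Pf{b_1,\ldots,b_n}$ is isotropic over $L$.
\end{theorem}

\begin{lemma}[{cf.\ \cite[Lemma~A.5]{Poonen}}]
\label{L:anisotropic}
Let $w$ be a smooth closed point, with residue field $\kappa$, on an integral variety $V$ over a number field. Let $u_1,\ldots,u_n$ be part of a system of local parameters at $w$. Let $b_1,b_2$ be units at $w$ such that $\Pf{b_1(w),b_2(w)}$ is anisotropic over $\kappa$. Then $\Pf{b_1,b_2,u_1,\ldots,u_n}$ is anisotropic over the function field of $V$.
\end{lemma}

\begin{proof}
Extend to a full system $u_1,\ldots,u_m$. The function field embeds in $\kappa((u_1))\cdots((u_m))$, where $b_i/b_i(w)$ is a square. Apply Springer's theorem on discretely valued fields $m$ times.
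\end{proof}

\section{Detecting the characteristic by $2$-descent}
\label{S:descent}

Let $(e_1,e_2,e_3)=(0,7,22)$ and $f(X)=(X-e_1)(X-e_2)(X-e_3)$. The curve $E\colon y^2=f(x)$ has good reduction at the primes not dividing $2310=2\cdot3\cdot5\cdot7\cdot11$. Each good reduction has an endomorphism that is not a scalar on the $2$-torsion, and this produces rational points on a certain torsor. In characteristic~$0$, the three primes $5$, $7$ and $11$ will obstruct all such points.

Let $V=\{0,T_1,T_2,T_3\}$ be a Klein four-group, and let $\calM$ be the set of its $14$ endomorphisms other than $0$ and $1$. For $M\in\calM$ and $i=1,2,3$ put
\[
b_i^M(X):=\begin{cases}X-e_j&\text{if }MT_i=T_j,\\ f(X)&\text{if }MT_i=0.\end{cases}
\]
The elements $MT_i$ sum to $0$. So either they are $T_1,T_2,T_3$ in some order, or one is $0$ and the other two are equal. Hence
\begin{equation}
\label{E:product}
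b_1^Mb_2^Mb_3^M\ \text{ equals }\ f\ \text{ or }\ (X-e_j)^2f\ \text{ for some $j$.}
\end{equation}
For an element $a$ of a field $K$, consider the system
\begin{equation}
\label{E:torsor}
\xi-e_i=b_i^M(a)\,u_i^2\qquad(i=1,2,3)
\end{equation}
in the unknowns $\xi,u_1,u_2,u_3$.

\begin{lemma}
\label{L:solvable}
Let $K$ be a field of characteristic $p>0$ with $p\nmid2310$, and let $a\in K$ satisfy $f(a)\ne0$. Then for some $M\in\calM$, the system \eqref{E:torsor} has a solution in $K$ with $u_1u_2u_3\ne0$.
\end{lemma}

\begin{proof}
View $E$ over $\F_p$, and identify $V$ with $E[2]$ by $T_i=(e_i,0)$. The ring $R=\End_{\F_p}E$ is a free $\Z$-module of rank at least $2$, since the degree $p$ of Frobenius is not a square. An element of $R$ that kills $E[2]$ lies in $2R$. So $R/2R$, which has at least four elements, embeds in $\End V$. Choose $\phi\in R$ acting on $V$ as neither $0$ nor~$1$.

Put $d=f(a)$. The twist $E_d\colon dy^2=f(x)$ has the $K$-point $P=(a,1)$, which is not $2$-torsion. Since $R$ commutes with $-1$, it acts on $E_d$ by $K$-endomorphisms, with the same action on $E_d[2]=V$. The points $\phi P$ and $(\phi+1)P$ are not both $2$-torsion. Replacing $\phi$ by $\phi+1$ if necessary, we may assume that $\phi P\notin E_d[2]$.

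The Weil pairing identifies $H^1(K,V)$ with $\Hom(V,K^\times/K^{\times2})$. For $P'\in E_d(K)-E_d[2]$, the Kummer map $\delta\colon E_d(K)\to H^1(K,V)$ is then given by
\[
\delta(P')(T_i)=d\,(x(P')-e_i);
\]
see \cite[X.1]{Silverman}. By functoriality, $\delta(\phi P)=\delta(P)\circ M$, where $M$ is the adjoint of $\phi|_V$ for the Weil pairing. The adjoint of a non-scalar is a non-scalar, so $M\in\calM$. Evaluating at $T_i$ shows that $x(\phi P)-e_i$ and $b_i^M(a)$ agree in $K^\times/K^{\times2}$. Take $\xi=x(\phi P)$.
\end{proof}

\begin{lemma}
\label{L:unsolvable}
Let $K$ be a field with valuations $v_1,v_2,v_3$ whose residue fields $\kappa_1,\kappa_2,\kappa_3$ have characteristics $5,11,7$, respectively. Suppose that each $\kappa_k$ contains a nonsquare. Then there is $a\in K$ with $f(a)\ne0$ such that \eqref{E:torsor} has no solution in $K$ for any $M\in\calM$.
\end{lemma}

\begin{proof}
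Let $\{i,j,k\}=\{1,2,3\}$. The characteristics are chosen so that $e_i=e_j\ne e_k$ in $\kappa_k$. Put $c_k=e_i-e_k\in\kappa_k^\times$. Choose a nonsquare $\nu_k\in\kappa_k$; multiplying it by $4$ if necessary, assume $\nu_k\ne-1$. Then $s_k:=4\nu_k/(\nu_k-1)^2$ is a nonsquare, and $1+s_k$ is a nonzero square.

The three valuation rings are pairwise incomparable, as their residue characteristics are distinct primes. By weak approximation \cite[Theorem~3.2.7]{EP}, some $a\in K$ has residue $e_i+c_ks_k$ in $\kappa_k$ for each $k$. Then $f(a)\ne0$, and in $\kappa_k^\times/\kappa_k^{\times2}$ we have
\[
a-e_i=a-e_j=c_k\nu_k,\qquad a-e_k=f(a)=c_k.
\]

Suppose that \eqref{E:torsor} has a solution for some $M\in\calM$, and write $b_i$ for $b_i^M(a)$. Since $M$ is not a scalar, some $T_k$ is not an eigenvector, so $MT_k\in\{T_i,T_j\}$. We work at $v_k$ for this $k$. The elements $b_1,b_2,b_3$ are units, and $b_k$ has square class $c_k\nu_k$ in $\kappa_k$. By \eqref{E:product}, the residue of $b_ib_j$ is a nonsquare. So the reduction of the form $\langle b_i,-b_j\rangle$ is anisotropic. Since
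\[
b_iu_i^2-b_ju_j^2=e_j-e_i
\]
has positive valuation, so do $u_i$ and $u_j$. Hence $\xi$ reduces to $e_i$, and $b_ku_k^2=\xi-e_k$ reduces to $c_k$. This contradicts the square class of $b_k$.
\end{proof}

\begin{lemma}
\label{L:valuations}
Number fields and function fields of characteristic~$0$ satisfy the hypothesis of Lemma~\ref{L:unsolvable}.
\end{lemma}

\begin{proof}
Let $\ell\in\{5,7,11\}$. For a number field, take any place above $\ell$. A function field $K$ is a finite extension of some $K_0(s)$ with $s$ transcendental over $K_0$. Extend the $\ell$-adic valuation to $K_0$, with residue field $\kappa_0$ say. Take the Gauss extension to $K_0(s)$, and then any extension to $K$. The residue field is finite over a rational function field $\kappa_0(\bar s)$. It therefore has a discrete valuation, and a uniformizer is a nonsquare.
\end{proof}

\begin{remark}
The hypothesis passes from the residue field of a valued field to the field itself, by composing valuations. So the sentence of Theorem~\ref{T:char} will hold also in $\Q((t))$, for example.
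\end{remark}

\section{Defining linear systems of polynomials in characteristic $p$}
\label{S:charp}

In this section $K$ is a field of characteristic $p>0$. No formula that we construct depends on $K$ or $p$.

When $K$ is a function field, we fix the following notation.
\begin{itemize}
\item $K_0$ is a subfield over which $K$ is finitely generated of transcendence degree~$1$.
\item $\Omega$ is an algebraic closure of $K_0$, and $F=K\Omega$ is a compositum. Thus $F$ is the function field of a curve over $\Omega$. Places and differentials are those of $F/\Omega$.
\item $g$ is the genus of $F$, and the \defi{height} $h(x)$ of $x\in F$ is the degree of its polar divisor.
\end{itemize}
Call $a\in K$ \defi{good} if it has a pole whose order exceeds $4g$ and is prime to $3p$. Whenever we speak of a good element, $K$ is understood to be a function field.

Good elements exist. Indeed, $K$ generates $F$ over $\Omega$, so some $s\in K$ has $ds\ne0$. For $j\ge1$ the function $s^{p^j}-s$ has differential $-ds$ and at least $p^j$ distinct zeros. So it has a simple zero when $j$ is large, and a suitable negative power of it is good.

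\subsection{Frobenius powers}
\label{S:frobenius}

Call $x\in F$ \defi{small} if $x=x_0^{p^j}$ for some $j\ge0$ and some $x_0\in F$ with $h(x_0)\le4g$. A good element is neither small nor a $p$-th power in $F$.

\begin{lemma}
\label{L:orbit}
There is an existential formula $R(x,y)$ with the following properties.
\begin{enumerate}
\item $R(x,x^{p^j})$ holds for all $x\in K$ and $j\ge0$.
\item If $K$ is a function field, $x$ is not small, and $R(x,y)$ holds in $K$, then $y=x^{p^j}$ for some $j\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=3$ if $p=2$, and $\ell=2$ otherwise. If $p\ge7$, let $\Lambda=\{0,1,\ldots,6\}$ and $K'=K$. If $p\le5$, let $\Lambda=\F_{p^4}$ and $K'=K\otimes_{\F_p}\F_{p^4}$. Let $R_0(x,y)$ say that for each $c\in\Lambda$ there is a unit $z\in K'$ with
\[
y-c=(x-c)z^\ell.
\]
Let $R$ be $R_0$ if $p\ge7$, and $\bigvee_{i=0}^3R_0(x^{p^i},y)$ if $p\le5$. The four cases $p=2$, $p=3$, $p=5$ and $p\ge7$ are distinguished by quantifier-free sentences, so one existential formula expresses $R$.

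Let $q$ be a power of $p$, and a power of $p^4$ if $p\le5$. Then $x^q-c=(x-c)^q$ and $\ell\mid q-1$. This gives~(1); in a factor of $K'$ where $x=c$, take $z=1$.

For (2) we may assume $R_0(x,y)$. Mapping $K'$ to $F$, we find that $(y-c)/(x-c)$ is a nonzero $\ell$-th power in $F$ for each $c\in\Lambda$. Write $x=x_0^q$ with $q$ a power of $p$ and $x_0\notin F^p$. Put $D=h(x_0)>4g$ and $r=\#\Lambda$. By the Riemann--Hurwitz formula, the ramified places of $x_0$ have total multiplicity at most $2(2g-2+2D)$. So the set $W$ of unramified places $v$ with $x_0(v)\in\Lambda$ satisfies
\[
\#W\ge(r-4)D-4g>(r-5)D.
\]
Let $v\in W$ and $c=x(v)\in\Lambda$. Then $v(y-c)\equiv q\not\equiv0\pmod\ell$, while $v(y-c')\equiv0\pmod\ell$ for the other $c'\in\Lambda$. Hence $v$ is not a pole of $y$, and $y(v)=x(v)$. It also follows that $y$ is nonconstant.

Write $y=y_0^{q'}$ with $q'$ a power of $p$ and $y_0\notin F^p$. Since $R_0$ is symmetric, we may interchange $x$ and $y$ if necessary to assume $h(y_0)\le D$. On $W$ we have $y_0(v)=x_0(v)^{q/q'}$. So one of $y_0-x_0^{p^j}$ and $x_0-y_0^{p^j}$ vanishes on all of $W$, for some $j$ with $j=0$ if $p\ge7$ and $0\le j\le2$ if $p\le5$. This function has height at most $(p^j+1)D\le(r-5)D$, so it is zero. Thus $j=0$ and $y_0=x_0$.
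\end{proof}

\begin{lemma}
\label{L:Frobenius}
There is an existential formula $\Fr(a,a',x,y)$ with the following properties.
\begin{enumerate}
\item $\Fr(a,a^{p^N},x,x^{p^N})$ holds for all $a,x\in K$ and $N\ge0$.
\item If $a$ is good and $\Fr(a,a',x,y)$ holds in $K$, then $(a',y)=(a^{p^N},x^{p^N})$ for some $N\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_i(X)=X^{2i}+X^{2i+1}$, and take
\[
R(a,a')\wedge\bigwedge_{i=1}^5R\bigl(x+u_i(a),\,y+u_i(a')\bigr).
\]
Part (1) is clear. In (2), Lemma~\ref{L:orbit} gives $a'=a^q$ with $q\in p^\Z$, and $q\ge1$ since $a\notin F^p$.

Put $x_i=x+u_i(a)$. For $i\ne j$, the derivative of $u_i-u_j$ is nonzero in every characteristic. So $d(x_i-x_j)$, like $da$, has a pole of order greater than $4g+1$. The differential of a small element has no such pole. Hence $x_i-x_j\notin F^p$, and at most one $x_i$ is small. After renumbering, $y+u_i(a)^q=x_i^{q_i}$ for $i=1,\ldots,4$, with $q_i\in p^\Z$. Subtracting gives
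\begin{equation}
\label{E:sync}
x_i^{q_i}-x_j^{q_j}=(x_i-x_j)^q.
\end{equation}
If some $q_i$ equals $q$, then $y=x^q$, as required.

Suppose that none does. By \eqref{E:sync} the $q_i$ are distinct, since $x_i-x_j$ is nonconstant. Say $q_1<q_2<q_3<q_4$. If $q_3>q$, then \eqref{E:sync} gives $x_3-x_4\in F^p$. If $q_3<q$, then \eqref{E:sync} with $j=3$ gives $x_1,x_2\in F^p$. Both are impossible.
\end{proof}

\begin{definition}
A \defi{Frobenius condition} has field variables and variables ranging over $\N=\{0,1,\ldots\}$. It is built, using $\wedge$, $\vee$ and $\exists$, from polynomial equations over $\Z$ in the field variables and from the relations $y=x^{p^N}$, $N=N'+N''$ and $N\ne N'$.
\end{definition}

Write $\wp K=\{y^p-y:y\in K\}$. The relations $N<N'$ and $x\in K^{p^N}$ are Frobenius conditions. So is $x\in\wp K$, since it is equivalent to $(\exists N)(\exists y)\;x=y^{p^N}-y$.

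\begin{corollary}
\label{C:Frobenius}
Let $C(\vec t,a)$ be a Frobenius condition whose free variables are field variables. There is an existential formula $C^*(\vec t,a)$ such that $C$ implies $C^*$ whenever $a$ is transcendental over $\F_p$, and $C^*$ implies $C$ whenever $a$ is good.
\end{corollary}

\begin{proof}
Replace each integer variable $N$ by a field variable $a_N$, intended to equal $a^{p^N}$ and required to satisfy $R(a,a_N)$. Replace the three relations by $\Fr(a,a_N,x,y)$, $\Fr(a,a_{N'},a_{N''},a_N)$ and $a_N\ne a_{N'}$.
\end{proof}

\subsection{Shifting additive polynomials}

We will represent a polynomial $\sum c_jX^j$ by the field element $\sum c_j^Qa^{p^j}$, where $Q$ is a large power of $p$. The difficulty is to express multiplication by $X^N$. We do it by evaluating Ore's adjoint additive polynomial~\cite{Ore} at a test element. The test element is built from the input, and has such large height that it behaves like an indeterminate.

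Let $e\ge1$, and put $q=p^e$ and $Q=q^2$.

\begin{definition}
For $a,x,x'\in K$ and $M,N\in\N$, let $\Sh(x,x';M,N)$ be the following condition. We have $M+N<e$, and for each $w\in\{a,\ a+x^q,\ a+x'^{\,q}\}$, either $w=w^{q^{10}}$ or there is $S\in K^{Q/p^M}$ such that
\begin{equation}
\label{E:shift}
x\gamma^Q-aS\in\wp K\quad\text{and}\quad x'\gamma^Q-a^{p^N}S\in\wp K,\qquad\text{where }\gamma=\frac{w^{q^6}}{w-w^{q^{10}}}.
\end{equation}
This is a Frobenius condition in $a,x,x',e,M,N$.
\end{definition}

\begin{lemma}
\label{L:shift holds}
If $M+N<e$ and $a,c_0,\ldots,c_M\in K$, then $\Sh(x,x';M,N)$ holds for
\[
x=\sum_jc_j^Qa^{p^j},\qquad x'=\sum_jc_j^Qa^{p^{j+N}}.
\]
\end{lemma}

\begin{proof}
Take $S=\sum_j(c_j\gamma)^{Q/p^j}$. For any $b\in K$, the element $b(c_j\gamma)^{Q/p^j}$ is congruent modulo $\wp K$ to its $p^j$-th power $c_j^Qb^{p^j}\gamma^Q$. Apply this with $b=a$ and $b=a^{p^N}$.
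\end{proof}

Now let $a$ be good. Then $F/\Omega(a)$ is separable. So there is a unique $\Omega$-algebra homomorphism $F\to F[[T]]$, written $x\mapsto\sum_i(D^{(i)}x)T^i$, with $D^{(0)}x=x$ and $a\mapsto a+T$. The $D^{(i)}$ are the Hasse derivatives with respect to $a$. To an arbitrary $x\in F$ we attach the polynomial
\[
[x]:=\sum_{j=0}^{e-1}(D^{(p^j)}x)\,X^j\in F[X].
\]
The map $x\mapsto[x]$ is additive, and for $c\in F$ we have
\begin{equation}
\label{E:decode}
[a]=1,\qquad[c^Qx]=c^Q[x],\qquad[x^{p^N}]\equiv X^N[x]^{(p^N)}\pmod{X^e}.
\end{equation}
Here $G^{(p^N)}$ is obtained by raising the coefficients of $G$ to the power $p^N$.

\begin{lemma}
\label{L:Hasse}
Let $v$ be a place, $\delta=v(da)$, and $\mu=\max(0,-v(a))$. Then for all $x\in F$ and $i\ge0$,
\[
v(D^{(i)}x)\ge v(x)-i(2\delta+\mu+2).
\]
\end{lemma}

\begin{proof}
Expand in a uniformizer $s$, and put $T=a(s+u)-a(s)=\sum_{j\ge1}a_ju^j$. Then $v(a_1)=\delta$ and $v(a_j)\ge-\mu-j$. Let $\rho=\delta+\mu+2\ge1$, and substitute $u=s^\rho U$ and $T=a_1s^\rho T'$. We get $T'=U+\cdots$, where for $j\ge2$ the coefficient of $U^j$ has valuation at least $(\rho-1)(j-2)\ge0$. So $U$ is a power series in $T'$ with integral coefficients.

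The coefficients of $x(s+u)$ as a series in $U$ have valuation at least $v(x)$. The same then holds for its coefficients as a series in $T'$. Finally, $x(s+u)=\sum_i(D^{(i)}x)T^i$ by uniqueness of the homomorphism.
\end{proof}

\begin{proposition}
\label{P:shift}
If $a$ is good and $\Sh(x,x';M,N)$ holds, then $\deg[x]\le M$ and $[x']=X^N[x]$.
\end{proposition}

\begin{proof}
\emph{Step 1: Heights.}
Among the three elements $w$, choose one of largest height $H$. Then $g\le h(a)\le H$. Also $qh(x)\le h(a)+h(a+x^q)\le2H$, so $h(x)\le H$, and likewise $h(x')\le H$. We have $dw=da\ne0$, so $w$ is nonconstant and \eqref{E:shift} holds for some $S$.

The divisor of zeros of $da$ has degree at most $2g-2+2h(a)\le4H$. Let $\Sigma$ consist of the zeros of $da$ and the poles of $a$, $x$ and $x'$, so $\#\Sigma\le7H$. Define
\[
Z:=(x)_\infty+(x')_\infty+2(da)_0+(a)_\infty+2\sum_{v\in\Sigma}v,
\]
so $\deg Z\le25H$. At a place $v\notin\Sigma$, the element $s=a-a(v)$ is a uniformizer, the $D^{(i)}x$ are regular, and $x=\sum_i(D^{(i)}x)(v)s^i$; the same holds for $x'$. Together with Lemma~\ref{L:Hasse}, this shows that for $i\le Q$ the polar divisors of $D^{(i)}x$ and $D^{(i)}x'$ are at most $QZ$.

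Let $W$ be the set of zeros of $w-w^{q^{10}}$ outside $\Sigma$. This function has height $q^{10}H$ and differential $da$, so a zero $v$ has multiplicity at most $v(da)+1$. Therefore
\begin{equation}
\label{E:W}
\#W\ge(q^{10}-11)H.
\end{equation}
Put $c=w^{q^8}$. At $v\in W$, with $s=a-a(v)$, we have $w-w^{q^{10}}=s+O(s^2)$. So $\gamma-w(v)^{q^6}s^{-1}$ is regular at $v$, and hence so is $\gamma^Q-c(v)s^{-Q}$.

\smallskip
\emph{Step 2: A computation at each $v\in W$.}
For $y\in\Omega((s))$, let $y_\mu$ denote the coefficient of $s^{-\mu}$. For a positive integer $m$ prime to $p$, put
\[
\lambda_m(y):=\sum_{l\ge0}(y_{mp^l})^{1/p^l}.
\]
This sum is finite. The map $\lambda_m$ is additive and vanishes on all elements $y^p-y$.

Let $Q'=Q/p^M$, so $Q'>q$. We have $S_\mu=0$ unless $Q'\mid\mu$. Suppose that $S$ has a pole of order $\mu>Q$. Then $\mu-1>Q$, so $\lambda_{\mu-1}(x\gamma^Q)=0$. On the other hand, $aS=a(v)S+sS$ gives $\lambda_{\mu-1}(aS)=S_\mu\ne0$. This contradicts \eqref{E:shift}. So $S_\mu=0$ for $\mu>Q$.

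For $0\le j<e$ let $m_j=Q/p^j-1$, which is prime to $p$ and at least $q$. We claim that
\begin{equation}
\label{E:right}
\lambda_{m_j}(a^{p^N}S)=(S_{Qp^{N-j}})^{1/p^N},
\end{equation}
and that the same holds with $0$ in place of $N$. Write $a^{p^N}S=a(v)^{p^N}S+s^{p^N}S$. The first term contributes nothing, because $Q'\mid m_jp^l$ forces $m_jp^l\ge qQ'>Q$. The second contributes only when $Q'\mid m_jp^l+p^N$. As $p^N<Q'$, this forces $l=N$, and then $m_jp^l+p^N=Qp^{N-j}$. This proves the claim.

Next, $m_jp^l\le Q$ exactly when $l\le j$. Hence
\begin{equation}
\label{E:left}
\lambda_{m_j}(x\gamma^Q)^{p^j}=A_j(c)(v),\qquad\text{where }\ A_j(Y):=\sum_{l=0}^j\bigl(Y\cdot D^{(Q-m_jp^l)}x\bigr)^{p^{j-l}}\in F[Y].
\end{equation}
Define $A'_j$ in the same way from $x'$. These polynomials do not depend on $v$. By \eqref{E:shift}, \eqref{E:right} and \eqref{E:left},
\[
A_j(c)(v)=(S_{Q/p^j})^{p^j},\qquad A'_j(c)(v)=(S_{Qp^{N-j}})^{p^{j-N}}.
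\]
The first value is zero if $j>M$, and the second is zero if $j<N$. So $B(c)$ vanishes at every $v\in W$ whenever $B$ is one of
\begin{equation}
\label{E:list}
A_j\quad(M<j<e),\qquad A'_j\quad(0\le j<N),\qquad A'_j-A_{j-N}\quad(N\le j<e).
\end{equation}

\smallskip
\emph{Step 3: The polynomials \eqref{E:list} are zero.}
Each such $B$ has degree less than $q$, and the polar divisors of its coefficients are at most $q^3Z$. Since $q\ge2$,
\[
h(B(c))\le(q^9+25q^3)H<(q^{10}-11)H.
\]
So $B(c)=0$ by \eqref{E:W}. Suppose $B\ne0$, and let $b$ be its leading coefficient. Comparing valuations in $B(c)=0$ at each pole of $c$ shows that $(c)_\infty$ is at most the effective divisor $\divisor(b)+q^3Z$. Taking degrees gives $q^8H\le25q^3H$, which is false. Thus $B=0$.

The coefficient of $Y$ in $A_j$ is $D^{(p^j)}x$, and in $A'_j$ it is $D^{(p^j)}x'$. So $\deg[x]\le M$ and $[x']\equiv X^N[x]\pmod{X^e}$. Since $M+N<e$, the congruence is an equality.
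\end{proof}

\subsection{Linear systems}

\begin{definition}
A \defi{linear system} with parameters $t_1,\ldots,t_n$ has unknowns $N,N',\ldots$ in $\N$ and unknown polynomials $G,G',\ldots$ in one variable $X$. It is a finite conjunction of conditions of the forms
\[
N<N',\quad G=1,\quad G=G'+G'',\quad G'=t_iG,\quad G'=X^NG,\quad\deg G\le N,\quad G\in\Fbar_p[X].
\]
\end{definition}

\begin{proposition}
\label{P:transfer}
For each linear system there is an existential formula $\theta(\vec t,a)$ with the following properties, for all $\vec t\in K^n$.
\begin{enumerate}
\item If the system has a solution over $K$, then $(\forall a)\,\theta(\vec t,a)$ holds in $K$.
\item If $K$ is a function field in which $(\forall a)\,\theta(\vec t,a)$ holds, then the system has a solution over an extension field of $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Introduce an integer unknown $e>0$, with $Q=p^{2e}$, and a field unknown $x_G$ for each $G$. Keep the conditions $N<N'$, and translate the others as follows:
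\[
\begin{array}{ll}
G=1&x_G=a,\\
G=G'+G''&x_G=x_{G'}+x_{G''},\\
G'=t_iG&x_{G'}=t_i^Qx_G,\\
G'=X^NG&(\exists M)\ \Sh(x_G,x_{G'};M,N),\\
\deg G\le N&\Sh(x_G,x_G;N,0),\\
G\in\Fbar_p[X]\qquad&(\exists M)(\exists N>0)\ \Sh(x_G,x_G^{p^N};M,N).
\end{array}
\]
Quantifying existentially over all the unknowns gives a Frobenius condition $C(\vec t,a)$. Let $\theta$ say that either $C^*(\vec t,a)$ holds or the form $U^3+aV^3+a^2W^3$ has a nontrivial zero.

(1) Suppose first that $a$ is algebraic over $\F_p$. If $a$ is a cube in $\F_p(a)$, the form has an obvious zero. Otherwise $p\ne3$, and the form defines a smooth curve of genus~$1$ over a finite field, which has a rational point.

Now suppose that $a$ is transcendental. Take a solution over $K$, choose $e$ large, and for $G=\sum c_jX^j$ put $x_G=\sum c_j^Qa^{p^j}$. By Lemma~\ref{L:shift holds} the translated conditions hold; in the last line, choose $N$ so that all $c_j$ lie in $\F_{p^N}$. So $C^*$ holds by Corollary~\ref{C:Frobenius}.

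(2) Let $a$ be good. It has a pole of order prime to $3$, so the cubic form has no nontrivial zero. Hence $C^*$ holds, and so does $C$. By \eqref{E:decode} and Proposition~\ref{P:shift}, the polynomials $[x_G]\in F[X]$ solve the system with parameters $t_i^Q$. For the last line of the table, note that we get $X^N[x_G]\equiv X^N[x_G]^{(p^N)}\pmod{X^e}$ with $N+\deg[x_G]<e$, so $[x_G]\in\F_{p^N}[X]$. Taking $Q$-th roots of all coefficients gives a solution with parameters $t_i$ over $F^{1/Q}$.
\end{proof}

\section{Defining algebraic dependence in characteristic $0$}
\label{S:char0}

In this section $K$ is a finitely generated field of characteristic~$0$, and $k$ is its field of constants. Isotropy always means isotropy over $K(\sqrt{-1})$, which is an existential condition over $K$.

Let $f_0(X)=X^3+X+1$, and now let $E$ be the curve $y^2=f_0(x)$. For $a\in K$ with $f_0(a)\ne0$, the twist $E_a\colon f_0(a)y^2=f_0(x)$ has the point $P_a=(a,1)$. Put $z=x/y$. Let $T_a$ be the set of ratios $z(P)/z(P')$, where $P$ and $P'$ are affine points of $E_a(K)$ with nonzero coordinates. Let $S_a=T_a\cup T_{a+1/5}$. Membership in $S_a$ is an existential condition.

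Call $a$ \defi{admissible} if $f_0(a)f_0(a+1/5)\ne0$ and $\Pf{s_1,s_2,s_3}$ is isotropic for all $s_1,s_2,s_3\in S_a$. This is an $\forall\exists$ condition.

\begin{lemma}
\label{L:exists admissible}
There is an admissible $a$ with $S_a\subseteq k$.
\end{lemma}

\begin{proof}
The group $E(K\kbar)/E(\kbar)$ is torsion-free, and it is finitely generated by the Lang--N\'eron theorem~\cite{LN}. So only finitely many characters $\Gal(\kbar/k)\to\{\pm1\}$ have a nonzero eigenvector in it. For $a\in\Q$, a point of $E_a(K)-E_a(k)$ gives such an eigenvector for the character of $k(\sqrt{f_0(a)})$.

Take $a=1/\ell$ with $\ell$ a large prime. Both $f_0(a)$ and $f_0(a+1/5)$ have valuation $-3$ at the places of $k$ above $\ell$. So their characters are ramified there, and are not among the finitely many. Thus $S_a\subseteq k$, and $a$ is admissible by Theorem~\ref{T:isotropic}.
\end{proof}

\begin{lemma}
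\label{L:dense}
If $a$ is admissible, then $a\in k$, and $S_a\cap k$ is dense in $\Q_\ell$ for every prime $\ell$ and every embedding $k\to\Q_\ell$.
\end{lemma}

\begin{proof}
Suppose that $a$ is transcendental. Choose an integral $\Q$-variety $V$ with function field $K(\sqrt{-1})$ such that $a\colon V\to\Aff^1$ is a smooth morphism. Its image is open. So there is a closed point $w$ such that $a(w)$ is nonzero and is the $x$-coordinate of a torsion point $P_0\in E(\Qbar)$ of some order $N>2$.

For $j\ne0$ put $z_j=z(jNP_a)\in\Q(a)$. Over $\Q(E)=\Q(a,\sqrt{f_0(a)})$, the point $P_a$ becomes the generic point of $E$, and $z_j=\sqrt{f_0(a)}\cdot(z\circ[jN])$. The function $z$ is a uniformizer at the origin, $[N]$ is \'etale, and $x$ is unramified at $P_0$. So $z_1$ has a simple zero at $a(w)$, and $z_j/z_1$ takes the value $j$ there.

Thus $z_1/a\in T_a$ is part of a system of local parameters at $w$. The residue field of $w$ embeds in some $\Q_\ell$, so there are nonzero integers $j,j'$ with $\Pf{j,j'}$ anisotropic over it. By Lemma~\ref{L:anisotropic}, the form $\Pf{z_j/z_1,\,z_{j'}/z_1,\,z_1/a}$ is anisotropic, contradicting admissibility. Hence $a\in k$.

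Let $v$ be a valuation of $\Qbar$ with $v(5)=1$. Nonzero torsion points of $E$ satisfy $v(x)\ge-1/2$ \cite[VII.3.4]{Silverman}, whereas one of $a$ and $a+1/5$ has valuation at most $-1$. So one of $P_a$ and $P_{a+1/5}$ has infinite order; call it $P$. Given an embedding $k\to\Q_\ell$, we have $m!P\to O$ in the $\ell$-adic topology as $m\to\infty$. By the formal group law, $z(jm!P)/z(j'm!P)\to j/j'$ for all nonzero integers $j,j'$. So the closure of $S_a\cap k$ contains $\Q$.
\end{proof}

\begin{proposition}
\label{P:char0}
For $t_1,\ldots,t_n\in K$, the following are equivalent.
\begin{enumerate}
\item The $t_i$ are algebraically dependent over $\Q$.
\item The form $\Pf{b_1,b_2,t_1-c_1,\ldots,t_n-c_n}$ is isotropic for all $b_i,c_i\in k$.
\item There is an admissible $a$ such that this form is isotropic for all $b_i,c_i\in S_a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Theorem~\ref{T:isotropic} gives (1)$\Rightarrow$(2), and Lemma~\ref{L:exists admissible} gives (2)$\Rightarrow$(3).

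For (3)$\Rightarrow$(1), let $a$ be admissible and suppose that the $t_i$ are independent. Choose an integral $k$-variety $V$ with function field $K(\sqrt{-1})$ on which $\vec t\colon V\to\Aff^n$ is a smooth morphism. By Lemma~\ref{L:dense}, the set $S_a\cap k$ is infinite. So some $\vec c\in(S_a\cap k)^n$ is the image of a closed point $w$, and the $t_i-c_i$ are part of a system of local parameters at $w$.

Embed the residue field of $w$ in some $\Q_\ell$. By Lemma~\ref{L:dense} again, there are $b_1,b_2\in S_a\cap k$ with $\Pf{b_1,b_2}$ anisotropic over $\Q_\ell$. By Lemma~\ref{L:anisotropic}, the form in (3) is anisotropic.
\end{proof}

\section{Proofs of theorems}
\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:char}]
We merge two square conditions into one equation in one unknown, in the manner of Matiyasevich and Robinson~\cite{MR}. Put
\[
G(A,B,z):=(1+(A-B)z^2)^2-4Az^2=(1-(A-B)z^2)^2-4Bz^2.
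\]
Work in a field of characteristic not $2$. If $G(A,B,z)=0$, then $z\ne0$, so $A$ and $B$ are squares. Conversely, if $A=\alpha^2$ and $B=\beta^2$ are nonzero, we may choose signs with $\alpha+\beta\ne0$, and then $z=1/(\alpha+\beta)$ is a zero. Define
\begin{equation}
\label{E:Phi}
\Phi:=2310\,f(x)\prod_{M\in\calM}G\Bigl(b_2^M(x)\bigl(b_1^M(x)y^2-7\bigr),\ b_3^M(x)\bigl(b_1^M(x)y^2-22\bigr),\ z\Bigr).
\end{equation}

Let $K$ have positive characteristic, and let $a\in K$. If $2310f(a)=0$, then $\Phi(a,y,z)$ vanishes identically. Otherwise Lemma~\ref{L:solvable} gives a solution of \eqref{E:torsor}, and for $y=u_1$ the first two arguments of the corresponding factor $G$ are nonzero squares. In either case $\Phi(a,y,z)$ has a zero in $K^2$.

Let $K$ be a number field or a function field of characteristic~$0$, and take $a$ from Lemmas \ref{L:unsolvable} and~\ref{L:valuations}. A zero of $\Phi(a,y,z)$ would give a solution of \eqref{E:torsor} with $\xi=b_1^M(a)y^2$ for some $M$. So there is none.
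\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dep p}]
We use Kronecker substitution. Consider the following conditions on integers $N,N_1,\ldots,N_n>0$ and polynomials $P_0,\ldots,P_n,G_1,\ldots,G_n$:
\begin{gather*}
P_n\in\Fbar_p[X],\qquad\deg(P_n-X^N)<N,\qquad P_0=0,\\
P_i=(X^{N_i}-t_i)G_i+P_{i-1},\qquad\deg P_{i-1}<N_i\qquad(1\le i\le n).
\end{gather*}
With auxiliary unknowns, they form a linear system. The second line says that $P_{i-1}$ is the remainder of $P_i$ modulo $X^{N_i}-t_i$. Taking these remainders in succession is a linear map, which sends $X^j$ to a term $t_1^{\alpha_1}\cdots t_n^{\alpha_n}X^r$ with $j=\sum\alpha_iN_i+r$. Distinct $j$ therefore give distinct tuples $(\alpha_1,\ldots,\alpha_n,r)$.

Suppose that there is a solution over an extension of $K$. Since $P_n\ne0$ and $P_0=0$, the vanishing of some coefficient of $P_0$ is a nontrivial polynomial relation among the $t_i$ over $\Fbar_p$. So the $t_i$ are dependent over $\F_p$.

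Conversely, suppose that $\Pi(\vec t)=0$, where $\Pi$ is a nonzero polynomial over $\F_p$ of degree less than $D$ in each variable. Take $N_i=D^{i-1}$, and let $P_n$ be $\Pi(X^{N_1},\ldots,X^{N_n})$, scaled to be monic. This gives a solution over $K$.

So the formula of Proposition~\ref{P:transfer} has the required property in function fields. In a finite field all tuples are dependent, and the formula holds by part~(1) of that proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:prime}]
Apply Proposition~\ref{P:transfer} to the linear system
\[
N'>0,\qquad X^N-1=(X^{N'}-1)\bigl(t+(X^{N'}-1)G\bigr).
\]
In any solution, $N'$ divides $N$. Dividing by $X^{N'}-1$ and setting $X=1$ shows that $t$ is the image of the integer $N/N'$. Conversely, if $t$ is the image of $N\in\N$, there is a solution over $\F_p$ with $N'=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dep}]
In characteristic~$0$, condition (3) of Proposition~\ref{P:char0} is an $\exists\forall\exists$ definition of dependence. For $n=1$ it defines $k$. The negation of (2) says that there exist $b_i,c_i\in k$ satisfying a universal condition, so it too is $\exists\forall\exists$. Hence dependence also has an $\forall\exists\forall$ definition.

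In positive characteristic use Theorem~\ref{T:dep p}, and separate the two cases by Theorem~\ref{T:char}. Each of the classes $\exists\forall\exists$ and $\forall\exists\forall$ contains all formulas with two blocks and is closed under $\wedge$ and $\vee$, so the combined formulas have the required shapes.
\end{proof}

\section{Negative results for shorter prefixes}
\label{S:negative}

We use repeatedly that $\forall\exists$ formulas are preserved under directed unions.

\begin{proof}[Proof of Theorem~\ref{T:sharp}\textup{(1)}]
If $\sigma$ is $\forall\exists$, it holds in all fields of characteristic~$0$. By compactness it holds in $\F_p$ for large $p$, a contradiction.

Now let $\sigma$ be $(\exists\vec x)(\forall y)\,\eta(\vec x,y)$, with $\eta$ quantifier-free. Since $\sigma$ holds in every number field, by compactness it holds in some field containing $\Qbar$. Take a witness $\vec x$ there, and put $L=\Qbar(\vec x)$. Then $\eta(\vec x,y)$ holds for all $y\in L$.

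Factor each nonzero polynomial in $Y$ occurring in $\eta(\vec x,Y)$ as a leading coefficient times a product of monic irreducibles. Let $h_1,\ldots,h_r\in L[Y]$ be the distinct irreducibles that occur. The truth value of $\eta(\vec x,y)$ depends only on which $h_j$ vanish at $y$. It is ``true'' when none vanishes, since $L$ is infinite. It is also ``true'' when exactly one vanishes and that one is linear.

Choose a number field with ring of integers $\OO$, and a finitely generated $\OO$-algebra $A\subseteq L$, such that $A\otimes_\OO\Qbar\to L$ is injective. We may arrange that $A$ contains $\vec x$ and the coefficients of the $h_j$, and that the leading coefficients above and the pairwise resultants of the $h_j$ are units in $A$. The algebras $A$ and $A[Y]/(h_j)$ have geometrically integral generic fibers over $\OO$. By \cite[Th\'eor\`eme~9.7.7]{EGA}, they remain domains modulo almost every maximal ideal $\pp$ of $\OO$.

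For such a $\pp$, let $L_\pp$ be the fraction field of $A/\pp A$. Over $L_\pp$ the $h_j$ are still irreducible and pairwise coprime. So each $y\in L_\pp$ is a root of no $h_j$, or of exactly one, which is linear. Hence the reduction of $\vec x$ is a witness for $\sigma$ in $L_\pp$. This is a contradiction, since $L_\pp$ is finitely generated of positive characteristic.

Finally, every prenex sentence with at most two quantifiers has one of the two shapes just excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}\textup{(2)}]
Otherwise independence is defined by an $\forall\exists$ formula $\chi(\vec t)$. Then $\chi$ holds for independent tuples in all fields of characteristic~$p$. By compactness there is a nonzero polynomial $\Pi$ over the prime field such that $\Pi(\vec t)\ne0$ implies $\chi(\vec t)$ in all such fields. Choose an algebraic tuple $\vec t$ with $\Pi(\vec t)\ne0$. Any infinite finitely generated field containing $\vec t$ gives a contradiction.
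\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}\textup{(3)}]
Such a formula and its negation would both be preserved under directed unions. So it would define $\F_p$ in the algebraic closure of $\F_p(s)$, for every $p$. By quantifier elimination, however, the finite sets defined by one formula in algebraically closed fields have bounded size, independently of the characteristic.
\end{proof}

\end{document}
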